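# Minimax Estimation of Cheeger Constants and Cheeger Cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the Cheeger constant of a probability density on the unit cube of $\mathbb R^d$ can be estimated from $n$ independent observations. For every $d\ge2$, and for densities that are bounded away from zero and Hölder continuous of order $s\le1$, the minimax risk is of exact order $n^{-2s/(2d+(5-d)s)}$. In the Lipschitz case this is $n^{-2/(d+5)}$. The same rate governs the search for a cut with nearly optimal ratio. The upper bound integrates a strongly undersmoothed density estimator over candidate cuts. It rests on an entropy bound for almost minimal boundaries that remains valid in the dimensions where they have singularities. The lower bound hides a cheap cut in a hierarchy of cells with matched moments.

## 1. Introduction

A Cheeger cut divides a distribution into two substantial parts along a surface that carries little density, and the Cheeger constant measures how cheaply this can be done. The constant goes back to Cheeger (1970). In data analysis it is the population target of balanced graph partitioning, of which spectral clustering is a relaxation (Shi and Malik 2000). It is therefore natural to ask how well it can be learned from a sample.

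Earlier statistical work concentrates on neighborhood graphs. The value of one fixed cut is studied by Narayanan et al. (2006), Maier et al. (2013) and García Trillos et al. (2017). For the optimal cut, Arias-Castro et al. (2012) prove consistency when the search is restricted to regular sets. García Trillos et al. (2016) and Müller and Penrose (2020) prove it without this restriction. Closest to our work are García Trillos, Murray and Thorpe (2022), who obtain polynomial rates for graph Cheeger constants and cuts on closed manifolds.

These results do not identify the best possible rate. For the spectral relaxation, minimax rates were found by García Trillos, Li and Venkatraman (2025). For the Cheeger problem itself we know of no minimax lower bound. Over a Hölder class, the best guarantee we know is $(\log n/n)^{s/(2s+d)}$, obtained by plugging in a density estimator that is optimal in supremum norm.

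Our starting point is an idea from the work of Qiao and Polonik (2016) on filaments, which builds on Koltchinskii et al. (2007). The error of a kernel estimator becomes much smaller when it is integrated along a curve that does not linger near any point. A covering argument then makes this gain uniform over a family of curves. We apply the idea to the boundaries of cuts. The new difficulty is that these are hypersurfaces, possibly singular, which form an infinite-dimensional family.

Let $\Omega=(0,1)^d$ and $k=d-1\ge1$. For a set $A\subset\Omega$ of finite perimeter, let $\partial^*A$ be its reduced boundary in $\Omega$, and put
$$\operatorname{Per}_w(A)=\int_{\partial^*A}w\,d\mathcal H^{k},\qquad \mu_f(A)=\int_Af .$$

**Definition 1.1 (Cheeger constant).** Fix $\beta>0$ and a balance function $b$, for instance $b(p)=\min(p,1-p)$. For a density $f$ on $\Omega$ let
$$\Phi_f(A)=\frac{\operatorname{Per}_{f^\beta}(A)}{b(\mu_f(A))},\qquad \mathcal C(f)=\inf_A\Phi_f(A).$$
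We set $\Phi_f(A)=\infty$ if $A$ has infinite perimeter or the denominator vanishes.

The choice $\beta=1$ gives the isoperimetric constant of the distribution, and $\beta=2$ gives the limit of cuts of $\varepsilon$-neighborhood graphs. We observe $X_1,\dots,X_n$, independent with density $f$, and prove results of three kinds:

(i) a small family of sets contains a nearly optimal cut for every density in a Hölder class;

(ii) all cuts in this family can be evaluated simultaneously from the data;

(iii) no procedure is more accurate, up to a constant factor.

Together they give the following statement (Theorem 3.1).

*For Hölder densities of order $s\in(0,1]$ in any dimension $d\ge2$, the minimax risk for estimating $\mathcal C(f)$, and the minimax excess ratio $\Phi_f(\hat A)-\mathcal C(f)$ of an estimated cut $\hat A$, are both of order*
$$r_n=n^{-\frac{2s}{2d+(5-d)s}} .$$

*Discussion:* (a) The rate contains no logarithm and is polynomially faster than the plug-in bound for all $d\ge2$. For Lipschitz densities the exponent improves from $1/(d+2)$ to $2/(d+5)$. When $d>5$, this error is smaller than the typical distance $n^{-1/d}$ between neighboring observations.

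(b) At resolution $h$, a single cut can be evaluated with bias $h^s$ and variance $1/(nh)$, whatever the dimension. The family in (i) has log-cardinality of order $h^{-k(2-s)/2}$. The rate results from balancing $h^{2s}$ against $h^{-k(2-s)/2}/(nh)$.

We define the estimators in Section 2 and state the results in Section 3. Section 4 describes what remains open, and Section 5 contains the proofs. The logical order is Theorem 3.2, Theorem 3.3, Proposition 3.1, Theorem 3.4 and finally Theorem 3.1.

## 2. Notation and definition of the estimators

We write $|A|$ for Lebesgue measure, $\operatorname{Per}(A)$ for the unweighted perimeter in $\Omega$, and $\operatorname{Per}(A;U)$ for its part in $U$. The distance between two sets is $|A\triangle A'|$. Let $\mathcal F(s,M)$ be the class of densities on $\Omega$ with
$$1/M\le f\le M,\qquad |f(x)-f(x')|\le M\|x-x'\|_\infty^s .$$
Unless stated otherwise, the positive constants $c,C$ depend only on $d,s,\beta,M$ and may change from line to line.

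**The candidate cuts.** A set $A\subset\Omega$ of finite perimeter is a *$\Lambda$-minimizer* if
$$\operatorname{Per}(A)\le\operatorname{Per}(E)+\Lambda|A\triangle E|\qquad\text{for all }E\subset\Omega .$$
Let $1/h$ be an integer, and let $C_0=C_0(d,\beta,M)$ be the constant fixed in Section 5.2. Define $\mathcal K_h$ as the class of $\Lambda$-minimizers, with $\Lambda=C_0h^{s-1}$, that satisfy
$$\operatorname{Per}(A)\le C_0,\qquad 1/C_0\le|A|\le1-1/C_0 .$$
Choose a smallest subset of $\mathcal K_h$ that has a member within distance $h$ of every set in $\mathcal K_h$. Add the half cube $A_0=\{x_d>1/2\}$, and call the resulting family $\mathcal N_h$. It does not depend on the data.

**The estimator of the weight $f^\beta$.** Split the sample into two halves. Let $\tilde f$ be the histogram of the first half on half-open cubes of side $\tilde h$, truncated to $[1/M,M]$. Let $\hat f$ be the histogram of the second half on half-open cubes of side $h$, and let $\hat\mu$ be the empirical measure of the second half. Put
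$$\hat g=\tilde f^{\beta}+\beta\tilde f^{\beta-1}(\hat f-\tilde f).$$
This is a one-step correction of the kind used for integral functionals (Bickel and Ritov 1988). For $\beta=1$ it is just $\hat f$.

**The estimators of the cut and of the constant.** Define
$$\hat\Phi(A)=\frac{\operatorname{Per}_{\hat g}(A)}{\max\{b(\hat\mu(A)),\,1/(MC_0)\}},\qquad \hat A\in\operatorname*{argmin}_{A\in\mathcal N_h}\hat\Phi(A).$$
With $c_*=2M^{\beta+1}$, let $\hat{\mathcal C}$ be $\hat\Phi(\hat A)$ truncated to $[0,2c_*]$. Minimization over a net of sets is familiar from discriminant analysis (Mammen and Tsybakov 1999). There the regularity of the boundary is assumed, whereas here it has to be derived.

## 3. Main results

### 3.1. Assumptions and their discussion

**(F1)** $f\in\mathcal F(s,M)$ with $0<s\le1$ and $M>1$.

**(B1)** The function $b:[0,1]\to[0,1/2]$ is 2-Lipschitz, $b(p)=b(1-p)$, and $\min(p,1-p)\le b(p)\le2\min(p,1-p)$.

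**(H1)** $1/h=\lceil n^{2/(2d+(5-d)s)}\rceil$ and $1/\tilde h=\lceil(n/\log n)^{1/(2s+d)}\rceil$.

**Discussion of the assumptions.**

1. We assume nothing about the uniqueness, stability or smoothness of optimal cuts.

2. Besides the Cheeger cut, (B1) covers the ratio cut, $b(p)=2p(1-p)$.

3. Let $\Phi_1$ be the ratio for the uniform density. By (F1) and (B1),
$$\Phi_1(A)/c_*\le\Phi_f(A)\le c_*\Phi_1(A). \tag{3.1}$$
Since $\Phi_1(A_0)=2$, we have $\mathcal C(f)\le2c_*$.

4. Under (H1), $h^s\asymp r_n$ and $nh^d\asymp h^{(d-5)s/2}$. For $d>5$ almost all bins of $\hat f$ are therefore empty. Only its integrals over hypersurfaces are accurate.

### 3.2. The minimax rate

**Theorem 3.1.** *Let $d\ge2$, $0<s\le1$ and $\beta>0$, and assume (B1). There is $M_0=M_0(d,\beta)$ such that for $M\ge M_0$ and all large $n$,*
$$c\,r_n\le\inf_T\sup_{f\in\mathcal F(s,M)}\mathbb E_f|T-\mathcal C(f)|\le C\,r_n,$$
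$$c\,r_n\le\inf_{\tilde A}\sup_{f\in\mathcal F(s,M)}\mathbb E_f\big[\Phi_f(\tilde A)-\mathcal C(f)\big]\le C\,r_n .$$
*The infima run over all real-valued and all set-valued estimators, respectively. The upper bounds hold for every $M>1$ and are attained by $\hat{\mathcal C}$ and $\hat A$ under (H1).*

The constant can be estimated at this rate without knowing $s$.

**Corollary 3.1.** *Given $M>1$ and $s_0\in(0,1)$, a single estimator of $\mathcal C(f)$ has risk at most $Cr_n$ over $\mathcal F(s,M)$ for every $s\in[s_0,1]$.*

### 3.3. Approximation of cuts

The next theorem replaces the covering bound for integral curves used by Qiao and Polonik (2016).

**Theorem 3.2.** *Let $\Lambda\ge1$, $P\ge1$ and $0<\delta\le1/\Lambda$. The $\Lambda$-minimizers with perimeter at most $P$ can be split into at most*
$$\exp\Big\{C(d,P)\big[(\Lambda/\delta)^{k/2}+\Lambda^k\log(2\Lambda)\big]\Big\}$$
*classes of diameter at most $\delta$.*

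The exponent $k/2$ is the one for sets with uniformly $C^2$ boundaries (Dudley 1974), although $\Lambda$-minimizers can be singular when $d\ge8$.

**Theorem 3.3.** *For all sufficiently small $h$ with $1/h$ an integer, the following hold.*

*(a) $\log\#\mathcal N_h\le Ch^{-k(2-s)/2}$.*

*(b) $\operatorname{Per}(A;Q)\le Ch^k$ for every $A\in\mathcal N_h$ and every cube $Q$ of side $h$.*

*(c) For every $A\subset\Omega$ there is $A'\in\mathcal N_h$ such that*
$$\Phi_f(A')\le\Phi_f(A)+Ch^s\qquad\text{for all }f\in\mathcal F(s,M).$$

Part (b) says that a candidate boundary does not linger near any point. In part (c), the same set $A'$ works for all densities, which will also be used for the lower bound.

### 3.4. Evaluating one cut and searching among many

Put $\rho_n=(\log n/n)^{s/(2s+d)}$.

**Proposition 3.1.** *Assume (F1) and (B1), and take $\tilde h$ from (H1). There is an event $\mathcal E_n$ of probability at least $1-n^{-2}$, determined by the first half of the sample, with the following property. Let $h$ be as in Theorem 3.3, $A\in\mathcal N_h$ and $1\le u\le nh$. On $\mathcal E_n$, conditionally on the first half,*
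$$|\hat\Phi(A)-\Phi_f(A)|\le C\Big(h^s+\rho_n^2+\sqrt{u/(nh)}\Big)$$
*with probability at least $1-4e^{-u}$.*

The last result shows that the cost of searching is unavoidable, even if only the optimal value is wanted.

**Theorem 3.4.** *Assume (B1) and $M\ge M_0(d,\beta)$. There is $c>0$ such that*
$$\liminf_{n\to\infty}\ \inf_T\sup_{f\in\mathcal F(s,M)}\mathbb P_f\big(|T-\mathcal C(f)|\ge c\,r_n\big)\ge\tfrac12 .$$

The proof compares two priors with matching moments, as in Lepski et al. (1999) and Cai and Low (2011). Hiding a cheap surface is related to the hidden path problem of Arias-Castro et al. (2008). We match moments recursively over many scales, which resembles block composition in the theory of approximate degree (Bun and Thaler 2022). The recursion is what avoids a logarithmic loss.

## 4. Summary and outlook

We have found the minimax rate for Cheeger constants and cuts over Hölder classes of order at most one, in every dimension. Integration over a cut removes the dimension from the variance. The dimension returns only through the number of cuts that must be compared.

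Three questions are not settled here. First, we do not treat $s>1$, where the family of Theorem 3.3 is likely to be too large. Second, the domain is a known cube. Curved domains would require boundary regularity theory in place of our reflection argument, and an unknown manifold would also have to be estimated. Third, our estimator searches a family of superpolynomial size. We do not know whether the rate can be reached in polynomial time.

## 5. Proofs

We use standard facts on $BV$ functions from Ambrosio et al. (2000): compactness, the coarea formula, traces, one-dimensional slicing and the relative isoperimetric inequality.

### 5.1. Proof of Theorem 3.2

Let $\mathcal M$ be the class of sets $E\subset\mathbb R^d$ of locally finite perimeter such that
$$\operatorname{Per}(E;U)\le\operatorname{Per}(F;U)+|E\triangle F|$$
whenever $U$ is bounded and open and $E\triangle F\Subset U$. If $E\in\mathcal M$, $x\in\mathbb R^d$ and $0<r\le1$, then $(E-x)/r\in\mathcal M$.

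Write $\partial E$ for the support of the perimeter measure, $B_r=B(0,r)$, and $\overline{\mathcal M}$ for the closure of $\mathcal M$ in $L^1(B_3)$. We need the following parts of the regularity theory, with references to Maggi (2012).

**(R1)** If $E\in\mathcal M$, $x\in\partial E$ and $r<1$, then $\operatorname{Per}(E;B(x,r))\ge c(d)r^k$ (Theorem 21.11).

**(R2)** The class $\overline{\mathcal M}$ is compact. For $E\in\overline{\mathcal M}$, the singular set $(\partial E\setminus\partial^*E)\cap B_3$ is relatively closed. It is empty if $d\le7$, and it is $\mathcal H^\sigma$-null for $\sigma>d-8$ otherwise (Proposition 21.13, Theorems 21.14 and 28.1).

**(R3)** Let $E\in\overline{\mathcal M}$ and $x\in B_2$. If $x\notin\partial E$, some ball around $x$ misses $\partial F$ for all $F\in\mathcal M$ sufficiently close to $E$. If $x\in\partial^*E$, there are orthonormal coordinates centered at $x$ and a cylinder $D_\rho\times(-\rho,\rho)$, with $D_\rho$ a $k$-dimensional disc, having the following property. In this cylinder, every $F\in\mathcal M$ sufficiently close to $E$ is the subgraph of a 1-Lipschitz function $v:D_\rho\to(-\rho/2,\rho/2)$ (Theorem 21.14, Proposition 22.6 and Theorem 26.3).

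We also use that a bounded subset of the Sobolev space $H^2(D_\rho)$ can be covered by $\exp(C\delta^{-k/2})$ balls of radius $\delta$ in $L^1(D_\rho)$ (Birman and Solomjak 1967).

The proof of the next lemma iterates a covering of the singular set across scales. This device is known from quantitative regularity theory; compare Cheeger and Naber (2013).

**Lemma 5.1.** *Let $N(\delta)$ be the least number of classes into which $\mathcal M$ can be split so that $|(E\triangle F)\cap B_1|\le\delta$ within each class. Then $\log N(\delta)\le C(d)\,\delta^{-k/2}$.*

*Proof.* Fix $E\in\overline{\mathcal M}$. By (R2), its singular points in $\overline B_1$ can be covered by finitely many open balls $B(x_i,r_i)$ with
$$r_i\le\tfrac12,\qquad\sum_ir_i^{d-2}\le\tfrac14 .$$
No such balls are needed if $d\le7$. The rest of $\overline B_1$ is compact. Cover it by finitely many of the balls from (R3) and of the narrower cylinders $D_{\rho/2}\times(-\rho,\rho)$.

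All $F\in\mathcal M$ close enough to $E$ *fit* this cover, meaning that they have the properties in (R3) in each of these balls and cylinders. Since $\overline{\mathcal M}$ is compact, there is a finite list of covers such that every $F\in\mathcal M$ fits one of them.

Suppose $F$ is the subgraph of $v$ in one of the cylinders. Comparing with $v+\tau\varphi$ and letting $\tau\to0$ gives
$$\Big|\int\frac{\nabla v\cdot\nabla\varphi}{\sqrt{1+|\nabla v|^2}}\Big|\le\|\varphi\|_{L^1},\qquad\varphi\in C_c^\infty(D_\rho).$$
Thus $v$ solves a quasilinear equation with bounded right-hand side. The equation is uniformly elliptic because $|\nabla v|\le1$. The difference quotient estimate yields $\|v\|_{H^2(D_{\rho/2})}\le C(d,\rho)$.

Let $\delta<|B_1|$. We classify $F\in\mathcal M$ by four pieces of data:

- a cover from the list that it fits;
- whether $F$ is full or empty in each ball of the cover that comes from (R3);
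- the functions $v$ in the narrower cylinders, up to a total $L^1$ distance $\delta/2$;
- for each singular ball, the class of $(F-x_i)/r_i\in\mathcal M$ at precision $\delta/r_i^2$.

Two sets with the same data differ in $B_1$ by at most $\delta/2+\sum_ir_i^d\,\delta/r_i^2\le\delta$. Hence, for some $C_1=C_1(d)$,
$$\log N(\delta)\le C_1\delta^{-k/2}+\max_{\text{covers}}\sum_i\log N(\delta/r_i^2).$$

We have $N(\delta)=1$ for $\delta\ge|B_1|$. Moreover $\delta/r_i^2\ge4\delta$ and $\sum_ir_i^k\le1/4$. Induction on $j$ now shows that $\log N(\delta)\le2C_1\delta^{-k/2}$ for all $\delta\ge4^{-j}|B_1|$. $\square$

Now let $A$ be a $\Lambda$-minimizer with $\operatorname{Per}(A)\le P$. Extend it to $A^\sharp\subset\mathbb R^d$ by repeated reflection in the hyperplanes $\{x_i\in\mathbb Z\}$. The traces from both sides agree, so these hyperplanes carry no perimeter of $A^\sharp$. Summing the minimality inequality over unit cubes shows that
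$$\Lambda(A^\sharp-x)\in\mathcal M\qquad\text{for every }x\in\mathbb R^d.$$

Divide $\overline\Omega$ into closed cubes of side $1/p$, where $p=\lceil\sqrt d\,\Lambda\rceil$. Call a cube *mixed* if it meets $\partial A^\sharp$. By (R1) and bounded overlap, at most $C\Lambda^k$ cubes are mixed. Their positions can be chosen in at most $\exp\{C\Lambda^k\log(2\Lambda)\}$ ways.

Every other cube is full or empty, and adjacent unmixed cubes have the same status. The mixed cubes break the $p^k$ vertical columns into at most $p^k+C\Lambda^k$ runs. So at most $C\Lambda^k$ bits describe all unmixed cubes.

Finally, for each mixed cube with center $x$, record the class of $\Lambda(A^\sharp-x)$ in Lemma 5.1 at precision $\eta$. Two sets with the same records differ by at most $C\Lambda^k\Lambda^{-d}\eta=C\eta/\Lambda$. Take $\eta=\Lambda\delta/C$. The logarithm of the number of these last records is at most $C\Lambda^k(\Lambda\delta)^{-k/2}=C(\Lambda/\delta)^{k/2}$. $\square$

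### 5.2. Proof of Theorem 3.3

We regularize a set by penalized perimeter minimization, as in Chan and Esedoğlu (2005). The next lemma shows that this lowers all slowly varying weighted perimeters at once.

**Lemma 5.2.** *Let $w$ be a positive Lipschitz function on $\overline\Omega$.*

*(i) Let $A$ have finite perimeter, and let $\bar A$ minimize $E\mapsto\operatorname{Per}(E)+\Lambda|E\triangle A|$. Then $\bar A$ is a $\Lambda$-minimizer, and*
$$\operatorname{Per}_w(\bar A)+\int_{A\triangle\bar A}(\Lambda w-|\nabla w|)\le\operatorname{Per}_w(A).$$

*(ii) If $F$ is a $\Lambda$-minimizer and $E$ has finite perimeter, then*
$$\operatorname{Per}_w(F)\le\operatorname{Per}_w(E)+\int_{E\triangle F}(\Lambda w+|\nabla w|).$$

*Proof.* The set $\bar A$ exists by compactness and lower semicontinuity. It is a $\Lambda$-minimizer by the triangle inequality.

By homogeneity we may assume $w\le1$. For sets $E,F$ of finite perimeter, the function $v=(1-w)1_F+w1_E$ takes values in $[0,1]$. The product rule gives
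$$|Dv|(\Omega)\le\operatorname{Per}(F)-\operatorname{Per}_w(F)+\operatorname{Per}_w(E)+\int_{E\triangle F}|\nabla w|. \tag{5.1}$$
Suppose that $F$ minimizes $\operatorname{Per}(\cdot)+\Lambda|\cdot\triangle G|$ for some set $G$. Compare $F$ with $\{v>\tau\}$ and integrate over $\tau\in(0,1)$. By the coarea formula,
$$\operatorname{Per}(F)+\Lambda|F\triangle G|\le|Dv|(\Omega)+\Lambda\|v-1_G\|_{L^1}. \tag{5.2}$$

For (i), take $F=\bar A$ and $E=G=A$, so that $\|v-1_G\|_{L^1}=\int_{A\triangle\bar A}(1-w)$. For (ii), take $G=F$, so that $\|v-1_G\|_{L^1}=\int_{E\triangle F}w$. In each case (5.1) and (5.2) give the claim. $\square$

*Part (a).* Apply Theorem 3.2 with $\delta=h$ and $\Lambda=C_0h^{s-1}$. Then $\Lambda h\le1$ for small $h$, and $(\Lambda/h)^{k/2}=Ch^{-k(2-s)/2}$. The term $\Lambda^k\log(2\Lambda)$ is of smaller order.

*Part (b).* This is clear for $A_0$. For $A\in\mathcal K_h$, let $Q'$ be the open cube of side $2h$ concentric with $Q$. Comparing $A$ with $A\setminus Q'$ gives
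$$\operatorname{Per}(A;Q)\le\mathcal H^k(\partial Q')+\Lambda|Q'|\le Ch^k.$$

*Part (c).* If $\Phi_1(A)>2c_*^2$, then (3.1) gives $\Phi_f(A)\ge2c_*\ge\Phi_f(A_0)$ for all $f$, and we take $A'=A_0$.

Assume therefore that $\Phi_1(A)\le2c_*^2$. Then $\operatorname{Per}(A)\le c_*^2$ and $\Phi_f(A)\le2c_*^3$. With $m=\min(|A|,1-|A|)$, the relative isoperimetric inequality gives
$$c(d)\,m^{k/d}\le\operatorname{Per}(A)\le4c_*^2m.$$
Hence $m\ge m_0$ for some $m_0=m_0(d,\beta,M)>0$.

Let $\bar A$ be as in Lemma 5.2. It satisfies $\operatorname{Per}(\bar A)+\Lambda|A\triangle\bar A|\le c_*^2$. Since $\Lambda\ge C_0$, it follows that $\bar A\in\mathcal K_h$ when $C_0$ is large. Choose $A'\in\mathcal N_h\cap\mathcal K_h$ with $|A'\triangle\bar A|\le h$. This choice does not involve $f$.

Now fix $f$ and put $g=f^\beta$. Mollifying the even reflection of $g$ at scale $h$ gives a function $w$ with
$$M^{-\beta}\le w\le M^\beta,\qquad\|w-g\|_\infty\le C_2h^s,\qquad\|\nabla w\|_\infty\le C_2h^{s-1},$$
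where $C_2=C_2(d,\beta,M)$. We fix $C_0$ so large that also $\Lambda w-|\nabla w|\ge4Mc_*^3$. Lemma 5.2(i) then yields
$$\operatorname{Per}_g(\bar A)\le\operatorname{Per}_g(A)-4Mc_*^3|A\triangle\bar A|+Ch^s .$$
On the other hand, $b(\mu_f(\bar A))\ge b(\mu_f(A))-2M|A\triangle\bar A|$. Since $\Phi_f(A)\le2c_*^3$, these two bounds give
$$\operatorname{Per}_g(\bar A)-\Phi_f(A)\,b(\mu_f(\bar A))\le Ch^s .$$

By Lemma 5.2(ii),
$$\operatorname{Per}_g(A')\le\operatorname{Per}_g(\bar A)+C\Lambda h+Ch^s\le\operatorname{Per}_g(\bar A)+Ch^s.$$
Also $b(\mu_f(A'))\ge b(\mu_f(\bar A))-2Mh$. Therefore
$$\operatorname{Per}_g(A')-\Phi_f(A)\,b(\mu_f(A'))\le Ch^s.$$
Dividing by $b(\mu_f(A'))\ge1/(MC_0)$ proves (c). $\square$

### 5.3. Proof of Proposition 3.1

Bernstein's inequality and a union bound over the bins show that $\mathcal E_n=\{\|\tilde f-f\|_\infty\le C\rho_n\}$ has probability at least $1-n^{-2}$. Condition on the first half of the sample and assume that $\mathcal E_n$ holds.

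The conditional mean of $\hat f$ is within $Mh^s$ of $f$. By Taylor's formula, the conditional mean of $\hat g$ is then within $C(h^s+\rho_n^2)$ of $f^\beta$ at every point.

Up to a conditionally constant term, $\operatorname{Per}_{\hat g}(A)$ is the average of $\omega_A(X_i)$ over the second half of the sample, where
$$\omega_A(x)=\sum_Q1_Q(x)\,h^{-d}\int_{\partial^*A\cap Q}\beta\tilde f^{\beta-1}\,d\mathcal H^k$$
and $Q$ runs over the bins of side $h$. By Theorem 3.3(b), $0\le\omega_A\le C/h$. Moreover $\int\omega_A\le C\operatorname{Per}(A)\le C$. Thus $\omega_A(X_i)$ has variance at most $C/h$. This is the gain from integration, since $\hat f$ at a single point is an average of variables with variance of order $h^{-d}$.

By Bernstein's inequality and $u\le nh$, the quantity $\operatorname{Per}_{\hat g}(A)$ is within $C\sqrt{u/(nh)}$ of its conditional mean with probability at least $1-2e^{-u}$. By Hoeffding's inequality, $|\hat\mu(A)-\mu_f(A)|\le C\sqrt{u/n}$ with the same probability. The denominators of $\hat\Phi(A)$ and $\Phi_f(A)$ are both at least $1/(MC_0)$, and $\operatorname{Per}_{f^\beta}(A)\le C$. The claim follows. $\square$

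### 5.4. Proof of Theorem 3.4

In this section $h$ is a parameter of the construction, of the same order as in (H1). All statements are for large $n$.

**Step 1: a density with a valley.** Write points as $(y,t)$ with $y\in(0,1)^k$ and $t=x_d-1/2$. Let $\varepsilon=\varepsilon(d,\beta)\in(0,1)$ be small; it is fixed in Step 6.

Let $f_0(t)$ be the even continuous function that equals $\varepsilon$ for $|t|\le1/8$, equals $(8-3\varepsilon)/5$ for $|t|\ge1/4$, and is linear in between. It is a density with Lipschitz constant at most 13. On the slabs $W_\pm=\{\pm t>1/4\}$ it lies in $[1,2]$. We take $M_0=14+2/\varepsilon$.

**Step 2: cells and priors.** Let $c_0$ and $c_1$ be small constants, chosen in this order, and put
$$a=c_0h^s,\qquad\theta=\sqrt{\beta a},\qquad q=20000\,d,\qquad J=\lceil\log_2\log n\rceil .$$
Set $h_0=h$ and $L_0=h/\theta$. For $j\ge1$ set
$$N_j=q^{3j},\qquad K_j=q^{3j+1},\qquad h_j=N_jh_{j-1},\qquad L_j=K_jL_{j-1}.$$
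Then $h_j/L_j=\theta q^{-j}$. Both $h_J/h_0$ and $L_J/L_0$ are at most $e^{CJ^2}=n^{o(1)}$.

Choose $h$ between $\frac12c_1n^{-2/(2d+(5-d)s)}$ and twice that value so that $1/L_J$ is an integer. This is possible because $L_0$ is a constant multiple of $h^{1-s/2}$, so that $L_J\to0$. With this choice
$$na^2hL_0^k\asymp1,\qquad\theta^2\asymp r_n, \tag{5.3}$$
and the first quantity is as small as we wish if $c_1$ is small.

A *cell of level $j$* is a half-open box of height $h_j$ whose base is a $k$-dimensional cube of side $L_j$. Tile the strip $\{-h_J/2\le t<h_J/2\}$ with one layer of cells of level $J$. Divide each cell of level $j\ge1$ into $N_j$ horizontal layers, each consisting of $K_j^k$ cells of level $j-1$.

Give every cell of level $j\ge1$ a *mark*, which is present with probability $1/N_j$, and a uniformly distributed *chosen layer*. All these variables are independent. Cells are active or inactive, and their states are passed down by two rules:

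- In an active cell, the subcells in the chosen layer are active and all others are inactive.
- In an inactive cell, all subcells are active if the cell is marked, and all are inactive otherwise.

Under the prior $\Pi_0$ all cells of level $J$ are inactive. Under the prior $\Pi_1$ they are all active. Let $O$ be the union of the active cells of level 0.

Fix $\psi_1\in C_c^\infty((0,1)^k)$ with $0\le\psi_1\le1$ and $\int\psi_1\ge3/4$. Fix $\psi_2\in C_c^\infty((-1/2,1/2))$ with $|\psi_2|\le1$, $\psi_2(0)=1$ and $\int\psi_2=0$. Place a copy of $\psi_1(y/L_0)\psi_2(t/h)$ in every active cell of level 0, and let $\Psi$ be the sum of these copies. Define
$$f=f_0-\varepsilon a\Psi,\qquad g=f^\beta .$$

The function $\Psi$ is bounded by 1, has integral zero and is $C/h$-Lipschitz. Hence $f\in\mathcal F(s,M_0)$ if $c_0$ is small. In the valley $\{|t|\le1/8\}$ we have
$$\varepsilon^{-\beta}g=1-\theta^2\Psi+O(\theta^4),\qquad|\varepsilon^{-\beta}g-1|\le2\theta^21_O . \tag{5.4}$$

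**Step 3: the priors are indistinguishable.** Suppose that we observe a Poisson process with intensity $2nf$. Let $P_j$ and $Q_j$ be its laws inside a cell of level $j$, given that the cell is inactive or active, respectively. Put $\delta_j=\chi^2(Q_j\|P_j)$. Then
$$\delta_0\le\exp(2na^2hL_0^k)-1.$$
By (5.3) we can fix $c_1$ so that $\delta_0\le q^{-16d}/e$.

Consider a cell of level $j\ge1$, and write $N=N_j$. Let $R$ be the law of the process in this cell when all its subcells are inactive. Let $1+U_i$ be the likelihood ratio of an entirely active $i$th layer against an entirely inactive one. Under $R$ the $U_i$ are independent and centered, with variance
$$\delta=(1+\delta_{j-1})^{K_j^k}-1.$$
The two rules give
$$\frac{dQ_j}{dR}=1+\frac1N\sum_iU_i,\qquad\frac{dP_j}{dR}=1-\frac1N+\frac1N\prod_i(1+U_i)\ge\frac12 .$$

The constant and linear terms cancel in the difference of these two densities. By orthogonality of the remaining products,
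$$\delta_j\le2N^{-2}\big[(1+\delta)^N-1-N\delta\big].$$
Suppose $N_jK_j^k\delta_{j-1}\le1/2$. Then $\delta\le2K_j^k\delta_{j-1}$ and $N\delta\le1$, so that
$$\delta_j\le2\delta^2\le8K_j^{2k}\delta_{j-1}^2\le q^{8dj}\delta_{j-1}^2 .$$
Since $N_jK_j^k\le q^{4dj}$, induction gives
$$\delta_j\le q^{-8d(j+2)}e^{-2^j}\qquad(0\le j\le J).$$

In particular $\delta_J\le1/n$. By (5.3), there are at most $L_0^{-k}=o(n)$ cells of level $J$. They are independent, and outside the strip the two models agree. Hence the $\chi^2$ divergence between the two mixtures tends to zero, and so does their total variation distance.

**Step 4: under $\Pi_1$ there is a cheap cut.** To every active cell we attach a function on its base that equals the mid-height of the cell on the boundary of the base. At level 0 the function is constant.

At level $j\ge1$, let $D$ be the base, $t_0$ the mid-height of the cell, and $t_1$ the mid-height of its chosen layer. On the frame $\{\operatorname{dist}(y,\partial D)\le q^{-j}L_j\}$ use the function
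$$t_0+(t_1-t_0)\,\frac{\operatorname{dist}(y,\partial D)}{q^{-j}L_j}.$$
Its slope is at most $\theta/2$, because $|t_1-t_0|\le h_j/2$. The width of the frame is $q^{2j+1}L_{j-1}$, so the rest of $D$ is a union of bases of subcells. There we use the functions attached to the active subcells.

Joining the functions of the cells of level $J$ gives a Lipschitz function $\zeta$ on $(0,1)^k$ with $|\nabla\zeta|\le\theta/2$ and $|\zeta|\le h_J/2$. The frames of all levels have total measure at most $2k/(q-1)\le1/200$.

Next we balance the cut. Let
$$A_\lambda=\big\{t>\zeta(y)+\lambda\,(1/100-y_1)_+\big\}.$$
For $|\lambda|\le Ch_J$, its boundary lies in the valley and
$$\mu_f(A_\lambda)=\tfrac12-\varepsilon\lambda\int(1/100-y_1)_+\,dy+O(\varepsilon h_J),$$
where the remainder is at most $2\varepsilon h_J$ in absolute value. By continuity, $\mu_f(A_\lambda)=1/2$ for some $\lambda=O(h_J)=o(\theta)$. The boundary of this set has slope at most $\theta$.

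Apart from bases of level 0 with total measure at most $1/50$, this boundary is horizontal and passes through active cells of level 0 at mid-height. By (5.4), the mean of $\varepsilon^{-\beta}g$ over each such piece is at most $1-0.7\theta^2$. On the remaining bases, the product of $\varepsilon^{-\beta}g$ and the area element is at most $1+3\theta^2$. Since $b(1/2)=1/2$, we conclude that
$$\mathcal C(f)\le2\varepsilon^\beta(1-\theta^2/2)\qquad\Pi_1\text{-almost surely}. \tag{5.5}$$

**Step 5: under $\Pi_0$ no gently sloping graph meets $O$ often.** We claim that, with $\Pi_0$-probability tending to one,
$$\big|\{y:(y,z(y))\in O\}\big|\le\tfrac1{50}\quad\text{for all }z\in BV((0,1)^k)\text{ with }|Dz|((0,1)^k)\le4\theta. \tag{5.6}$$
The argument is a first moment count of the type used for longest increasing subsequences (Hammersley 1972).

Under $\Pi_0$, every active cell of level 0 lies in a marked cell of some level $j\in\{1,\dots,J\}$. Fix $j$ and $(y_2,\dots,y_k)$. The cells of level $j$ above this line form an array with $n_j=1/L_j$ columns and at most $h_J/h$ rows. Put $\kappa=\lceil110\,q^{-j}n_j\rceil$.

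Suppose that the graph of a function of $y_1$ with pointwise variation at most $400\theta$ meets marked cells in $\kappa$ different columns. Order these cells by column. The absolute increments of their row numbers sum to at most
$$400\theta/h_j+\kappa\le S:=401\,q^jn_j .$$
Each choice of $\kappa$ cells is marked with probability $q^{-3j\kappa}$. So the probability that such a function exists is at most
$$\frac{h_J}{h}\binom{n_j}{\kappa}2^\kappa\binom{S+\kappa}{\kappa}q^{-3j\kappa}
\le\frac{h_J}{h}\Big(\frac{804\,e^2q^{-2j}n_j^2}{\kappa^2}\Big)^\kappa\le\frac{h_J}{h}\,2^{-\kappa}.$$

Here $\kappa\ge q^{-J}/L_J\ge n^{c}$, and there are only polynomially many arrays. With probability tending to one, no such function exists for any array of any level. On that event, the graph of every function of $y_1$ with variation at most $400\theta$ lies in $O$ only over a set of length at most
$$\sum_{j\ge1}110\,q^{-j}\le1/100.$$

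Now let $z$ be as in (5.6). The essential variation of $z(\cdot,y_2,\dots,y_k)$ has integral at most $4\theta$. It therefore exceeds $400\theta$ only on a set of lines of measure at most $1/100$. This proves (5.6).

**Step 6: on the event (5.6), every cut is expensive.** Let $A$ have finite perimeter, and let $m_\pm=\min(|A\cap W_\pm|,|W_\pm\setminus A|)$. By the relative isoperimetric inequality,
$$m_\pm\le C(d)\operatorname{Per}(A;W_\pm).$$
Passing to the complement does not change $\Phi_f(A)$, so there are two cases.

*Case 1: $A$ occupies at most half of $W_+$ and at most half of $W_-$.* Let $\alpha(t)$ be the $k$-dimensional measure of the section of $A$ at height $t$. Then $|D\alpha|(I)\le\operatorname{Per}(A;\{t\in I\})$ for Borel sets $I$. For almost every $t\in(0,1/4)$,
$$\alpha(t)\le4m_++|D\alpha|((t,1/2)).$$
Since $f_0$ is nondecreasing on $(0,1/2)$, Fubini's theorem gives
$$\int_0^{1/2}f_0\,\alpha\,dt\le4m_++\int_{(0,1/2)}f_0\,d|D\alpha|\le C(d)\operatorname{Per}_{f_0}(A).$$
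The same bound holds for negative $t$. Moreover $f_0\le\max(2,\varepsilon^{1-\beta})f_0^\beta$ and $f_0/2\le f\le2f_0$. Consequently
$$\Phi_f(A)\ge c(d,\beta)\min(1,\varepsilon^{\beta-1})\ge2\varepsilon^\beta$$
if $\varepsilon$ is small enough in terms of $d$ and $\beta$.

*Case 2: $A$ occupies at least half of $W_+$ and at most half of $W_-$.* Let $A_y$ be the vertical section of $A$ over $y$, and let $N(y)$ be the number of points of $\partial^*A$ over $y$. For almost every $y$, these points are exactly the jumps of $1_{A_y}$. Writing $\nu=(\nu_y,\nu_t)$ for the unit normal, we have for Borel functions $\varphi\ge0$
$$\int_{\partial^*A}\varphi\,|\nu_t|\,d\mathcal H^k=\int\sum_{t:(y,t)\in\partial^*A}\varphi(y,t)\,dy. \tag{5.7}$$

A column with $N(y)=0$ is entirely full or entirely empty, so $|\{N=0\}|\le4(m_++m_-)$. We fix $\varepsilon$ so small that, in addition to the requirement of Case 1, $\varepsilon^\beta\le1/2$ and
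$$\tfrac12\operatorname{Per}(A;W_+\cup W_-)\ge\varepsilon^\beta|\{N=0\}|.$$
By (5.4), $g\ge\varepsilon^\beta(1-2\theta^21_O)+\frac121_{W_+\cup W_-}$ everywhere. Hence
$$\varepsilon^{-\beta}\operatorname{Per}_g(A)\ge\operatorname{Per}(A)+|\{N=0\}|-2\theta^2\,\mathcal H^k(\partial^*A\cap O). \tag{5.8}$$

Introduce the excess
$$\mathsf e=\int(N-1)_+\,dy+\int_{\partial^*A}(1-|\nu_t|)\,d\mathcal H^k .$$
By (5.7), $\operatorname{Per}(A)+|\{N=0\}|=1+\mathsf e$.

Put $z(y)=1/2-|A_y|$. If $N(y)=1$, the single boundary point over $y$ has height $z(y)$ or $-z(y)$. Using (5.7) again, together with $N\le2(N-1)$ for $N\ge2$, we obtain
$$\mathcal H^k(\partial^*A\cap O)\le2\mathsf e+Z,\qquad Z=\big|\{y:(y,z(y))\in O\text{ or }(y,-z(y))\in O\}\big| .$$
Thus (5.8) gives
$$\varepsilon^{-\beta}\operatorname{Per}_g(A)\ge1+\mathsf e/2-2\theta^2Z.$$

If $\mathsf e\ge4\theta^2$, the right-hand side is at least 1. Otherwise $\operatorname{Per}(A)\le2$. Since $|\nu_y|^2\le2(1-|\nu_t|)$, the Cauchy–Schwarz inequality then yields
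$$|Dz|((0,1)^k)\le\int_{\partial^*A}|\nu_y|\,d\mathcal H^k\le\sqrt{2\mathsf e\operatorname{Per}(A)}\le4\theta .$$
Applying (5.6) to $z$ and to $-z$ gives $Z\le1/25$.

As $b\le1/2$, the two cases together show that on the event (5.6),
$$\mathcal C(f)\ge2\varepsilon^\beta(1-\theta^2/10). \tag{5.9}$$

**Step 7: conclusion.** Let $T$ be an estimator based on $n$ observations. The Poisson process has at least $n$ points with probability tending to one, uniformly in $f$. In that case apply $T$ to $n$ of its points, chosen at random without replacement. These form an independent sample from $f$.

Test $\Pi_0$ against $\Pi_1$ by comparing $T$ with $2\varepsilon^\beta(1-0.3\theta^2)$. By Step 3, the two error probabilities sum to at least $1-o(1)$. By (5.5) and (5.9), outside an event of vanishing probability, an error implies
$$|T-\mathcal C(f)|\ge0.4\,\varepsilon^\beta\theta^2.$$
Since $\theta^2\asymp r_n$, the theorem follows. $\square$

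### 5.5. Proofs of Theorem 3.1 and Corollary 3.1

*Upper bounds.* Take $u=\log(4\,\#\mathcal N_h)+2\log n$ in Proposition 3.1. By Theorem 3.3(a) and (H1),
$$\frac{u}{nh}\le\frac{Ch^{-k(2-s)/2}}{nh}\le Ch^{2s}.$$
Also $\rho_n^2=o(r_n)$, because $(d-3)s<d$ implies $2s+d<2d+(5-d)s$. A union bound shows that, with probability at least $1-2n^{-2}$,
$$\max_{A\in\mathcal N_h}|\hat\Phi(A)-\Phi_f(A)|\le Cr_n .$$

By Theorem 3.3(c), $\mathcal C(f)\le\min_{\mathcal N_h}\Phi_f\le\mathcal C(f)+Cr_n$. So on the same event
$$|\hat{\mathcal C}-\mathcal C(f)|\le Cr_n,\qquad\Phi_f(\hat A)-\mathcal C(f)\le Cr_n. \tag{5.10}$$
Both losses are always bounded by a constant, so the bounds in expectation follow.

*Lower bounds.* The bound for $\mathcal C(f)$ follows from Theorem 3.4.

For the cut, let $\tilde A$ be any estimator based on $n$ observations, that is, a Borel map into $L^1(\Omega)$ whose values are indicator functions. Put $1/h'=\lceil n^{1/(2s+1)}\rceil$. Let $A'$ be the first member of $\mathcal N_{h'}$, in a fixed ordering, that satisfies Theorem 3.3(c) for $\tilde A$. This choice is measurable, since it suffices to check a countable dense set of densities.

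Compute $T=\hat\Phi(A')$ with bin width $h'$ from $n$ further observations. By Proposition 3.1 with $u=\log n$, with probability tending to one uniformly in $f$,
$$|T-\mathcal C(f)|\le\Phi_f(\tilde A)-\mathcal C(f)+C\big(\rho_n^2+n^{-s/(2s+1)}\sqrt{\log n}\big).$$
The last term is $o(r_n)$, because $2d+(5-d)s-(4s+2)=k(2-s)>0$.

Theorem 3.4, applied with sample size $2n$, now shows that for some $f$ the excess ratio of $\tilde A$ is at least $cr_n$ with probability at least $1/3$. This completes the proof of Theorem 3.1. $\square$

*Proof of Corollary 3.1.* We use the method of Lepski (1990). Write $r_n(s)$ for the rate at smoothness $s$. The constants in Sections 5.1–5.3 and in (5.10) can be chosen uniformly for $s\in[s_0,1]$. Let $C_3$ be the constant in (5.10).

Compute $\hat{\mathcal C}_i$ for each grid point $s_i=s_0+i/\log n\le1$. Select the largest $i$ such that
$$|\hat{\mathcal C}_i-\hat{\mathcal C}_{i'}|\le2C_3r_n(s_{i'})\qquad\text{for all }i'<i.$$

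Let $f\in\mathcal F(s,M)$, and let $s_{i_*}$ be the largest grid point not exceeding $s$. The classes are nested, so with probability $1-O(n^{-2}\log n)$ the bound (5.10) holds for all $i\le i_*$. On this event the selected index is at least $i_*$, and the error is at most $3C_3r_n(s_{i_*})\le Cr_n(s)$. Off this event the error is bounded by $2c_*$. $\square$
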